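# Short proofs of the adjunction and Nakayama theorems for OI-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of both main theorems of Gan and Li's *Adjoint functors on the representation category of OI*. Four of their six adjunctions follow from cutting an ordered set at a point, and the other two are read off from the defining equations. Their Nakayama equivalence follows from evaluating a module on the ordered set $\mathbb Q$. This replaces the structure theory of injective modules by one elementary lemma, and extends the equivalence from fields to commutative Noetherian rings.

## 1. Statements and previous work

Let $k$ be a commutative ring, and let $\mathcal C=\mathrm{OI}$ be the category of finite linearly ordered sets and increasing injections. A *module* is a functor $V$ from $\mathcal C$ to $k$-modules. Write $[n]=\{1,\dots,n\}$ and $V_n=V([n])$. Let $Y+X$ denote the ordered sum and $\bullet$ a one-point set.

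For $1\le i\le n+1$, let $d_i:[n]\to[n+1]$ omit $i$. By the standard presentation of $\mathcal C$, a module is the same as a graded $k$-module with operators $d_i$ satisfying
$$d_{j+1}d_i=d_id_j\qquad(i\le j).\tag{1}$$

### 1.1. The adjunction theorem

The functors in question are the following.

- $SV(X)=V(\bullet+X)$. Thus $d_i$ acts on $SV$ as $d_{i+1}$, and $d_1:V\to SV$ is a homomorphism. Its kernel is $KV$ and its cokernel is $DV$.
- $\Gamma V(Z)=\bigoplus_{z\in Z}V(Z_{>z})$. A morphism $\alpha$ maps the summand $z$ to the summand $\alpha(z)$, through its restriction to $Z_{>z}$.
- $BV(Z)=V(Z\setminus\{\min Z\})$, with $BV(\emptyset)=0$. Morphisms preserving the minimum act through their restrictions, and all others act by zero.
- $\Psi V(X)=\operatorname{colim}_{Y\in\mathcal C}\operatorname{coker}\big(V(Y+X)\to V(Y+\bullet+X)\big)$.
- $(QV)_n=V_n\oplus V_{n-1}$, where $V_{-1}=0$, with
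$$d_1(v,w)=(d_1v,\ v),\qquad d_i(v,w)=(d_iv,\ d_{i-1}w)\quad(i\ge2).$$
- $(RV)_n=V_n\oplus(KV)_{n+1}$, with
$$d_1(v,w)=(d_1v-w,\ d_2w),\qquad d_i(v,w)=(d_iv,\ d_{i+1}w)\quad(i\ge2).$$

These are the functors with subscript $a$ in [GL, §3]. Those with subscript $b$ are their conjugates by order reversal, so they need no separate treatment.

**Theorem A** ([GL, Theorem 1.1]). *On the category of all modules:*

1. $\Psi\dashv\Gamma\dashv S\dashv Q\dashv R$;
2. $D\dashv B\dashv SK$;
3. $KQ\cong B$ *and* $D\Gamma\cong SB\cong\mathrm{Id}$.

*Two remarks on the definitions.* In [GL], the colimit in $\Psi$ is taken in two steps: first identify the actions of parallel morphisms, then take the direct limit along the inclusions $[r]\subset[r+1]$. This has the universal property of $\operatorname{colim}_{\mathcal C}$.

Our $B$ is the functor defined explicitly at the start of [GL, §3.4]. That preprint also identifies $B$ with pullback along deletion of the minimum. The pullback is a different functor, since $d_1$ need not act on it by zero. The explicit definition is the one for which the theorem holds.

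### 1.2. The Nakayama theorem

Now let $k$ be a field. A module is *torsion* if each of its elements is killed by some morphism. Write $\mathsf{mod}$, $\mathsf{tor}$ and $\mathsf{fd}$ for the categories of finitely generated modules, finitely generated torsion modules, and modules with $\bigoplus_nV_n$ finite-dimensional.

Put $M(X)=k\mathcal C(X,-)$, and let $^*$ denote the linear dual. Define
$$(\nu V)(Y)=\operatorname{Hom}(V,M(Y))^*,\qquad I(X)=\nu M(X),\qquad(\nu^{-1}W)(X)=\operatorname{Hom}(I(X),W).$$
Thus $I(X)(Y)$ is the space of functions $\mathcal C(Y,X)\to k$. For $W\in\mathsf{fd}$, transposition identifies $(\nu^{-1}W)(X)$ with $\operatorname{Hom}_{\mathcal C^{\rm op}}(W^*,k\mathcal C(-,X))$, the definition used in [GL].

**Theorem B** ([GL, Theorem 1.2]). *Over any field, $\nu$ is left adjoint to $\nu^{-1}$, and they induce mutually inverse equivalences $\mathsf{mod}/\mathsf{tor}\simeq\mathsf{fd}$.*

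### 1.3. Previous proofs

Gan and Li prove Theorem A one adjunction at a time. For most of them they construct an abstract right adjoint, compute the left adjoint on free modules, and trace all morphisms through the resulting identifications. The pair $S\dashv Q$ appeared earlier in work of Güntürkün and Snowden [GS].

The proof of Theorem B in [GL] combines the formalism of Gan, Li and Xi [GLX] with three substantial results of [GS, Theorems 10.12 and 14.2]:

- the modules $M(X)$ are injective;
- $\mathsf{mod}$ has enough injectives;
- its torsion-free injectives are projective.

In [GS], the first of these is deduced from a completion functor, whose construction rests on their canonical grading and multiplicity one theorems. The other two come from their classification of injectives. The later sheaf-theoretic treatment [DLLX] also takes injectivity of projectives as an input. I know of no earlier proof of Theorem B that avoids this structure theory.

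### 1.4. What is new

Our proof of Theorem A uses no free modules, category algebra or existence theorem for adjoints. It obtains $\Psi\dashv\Gamma\dashv S$ and $D\dashv B\dashv SK$ together, from a single adjoint triple.

Our proof of Theorem B rests on one natural isomorphism,
$$V(\mathbb Q)\cong\bigoplus_{n\ge0}L_n\otimes(\nu V)_n,$$
where the $L_n$ are fixed nonzero vector spaces. The left side is exact in $V$ and vanishes precisely on torsion modules, so the same holds for $\nu$. The remainder is formal. We use no result of [GL], [GS] or [GLX], only basic category theory and Dickson's lemma.

The same proof gives Theorem B over every commutative Noetherian ring (Theorem C in §4).

**Sources of ideas.** Lemma 1 is an ordered analogue of Gan's adjoint triple for FI-modules [G]. Lemma 2 adapts Moore's proof that simplicial groups are Kan complexes [M, §17]. The alternating sums in §3.1 are familiar from work on permutation modules, for example [BKM]. Patzt and Wiltshire-Gordon [PW] have a decomposition of similar shape for the high degrees of an FI-module. The formal argument in §3.3 follows [GLX].

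## 2. Proof of Theorem A

### 2.1. Cutting at a point

Identify $\mathcal C\times\mathcal C$ with the category of pointed finite ordered sets, by $(Y,X)\mapsto Y+\bullet+X$. For a module $V$ and a $(\mathcal C\times\mathcal C)$-module $F$, put
$$UV(Y,X)=V(Y+\bullet+X),\qquad \Delta V(Y,X)=UV(Y,X)/\operatorname{im}V(Y+X),$$
$$\Sigma F(Z)=\bigoplus_{z\in Z}F(Z_{<z},Z_{>z}).$$
On $\Sigma F$, a morphism $\alpha$ maps the summand $z$ to the summand $\alpha(z)$.

**Lemma 1.** $\Delta\dashv\Sigma\dashv U$.

*Proof.* A homomorphism $\Sigma F\to V$ is a family of maps $F(Z_{<z},Z_{>z})\to V(Z)$, natural in the pointed set $(Z,z)$. This is a homomorphism $F\to UV$.

Since the sums are finite, a family of linear maps $V(Z)\to\Sigma F(Z)$ is a family of maps $f_{Z,z}:V(Z)\to F(Z_{<z},Z_{>z})$. Naturality for $\alpha:Z'\to Z$ says that
$$f_{Z,z}\,\alpha=\begin{cases}\alpha\, f_{Z',z'}&\text{if }z=\alpha(z'),\\0&\text{if }z\notin\operatorname{im}\alpha.\end{cases}$$
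The first case says that $f$ is a homomorphism $UV\to F$. The second says that it factors through $\Delta V$. ∎

In the variable $Y$ there are elementary adjunctions
$$\operatorname{colim}\dashv\operatorname{const}\dashv\operatorname{ev}\dashv\operatorname{ext}\dashv\operatorname{ann}.\tag{2}$$
Here:

- $(\operatorname{const}V)(Y,-)=V$ and $\operatorname{ev}F=F(\emptyset,-)$;
- $(\operatorname{ext}V)(Y,-)$ is $V$ for $Y=\emptyset$ and zero otherwise;
- $\operatorname{ann}F=\ker\big(F(\emptyset,-)\to F([1],-)\big)$.

The first adjunction is the definition of a colimit. The second holds because $\emptyset$ is initial, and the third because no nonempty set maps to $\emptyset$. The fourth holds because every map from $\emptyset$ to a nonempty set factors through $[1]$.

Composing Lemma 1 with the first three terms of (2), and then with the last three, gives
$$\operatorname{colim}\circ\Delta\ \dashv\ \Sigma\circ\operatorname{const}\ \dashv\ \operatorname{ev}\circ U,
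\qquad
\operatorname{ev}\circ\Delta\ \dashv\ \Sigma\circ\operatorname{ext}\ \dashv\ \operatorname{ann}\circ U.$$
By the definitions, these are $\Psi\dashv\Gamma\dashv S$ and $D\dashv B\dashv SK$.

### 2.2. The functors $Q$ and $R$

First, $QV$ and $RV$ are modules. For $i\ge2$, relation (1) holds componentwise. For $i=1$, both sides send $(v,w)$ to
$$(d_1d_jv,\ d_jv)\ \text{ in }QV,\qquad (d_1d_jv-d_{j+1}w,\ d_2d_{j+1}w)\ \text{ in }RV.$$
In $RV$, the case $j=1$ uses $d_1w=0$.

**$S\dashv Q$.** A graded map $V\to QW$ is a pair $(f,g)$ of maps $V\to W$ of degrees $0$ and $-1$. It is a homomorphism exactly when
$$fd_i=d_if,\qquad gd_{i+1}=d_ig\quad(i\ge1),\qquad f=gd_1.$$
The second condition says that $g:SV\to W$ is a homomorphism. The third determines $f$. The first then follows, because $d_1:V\to SV$ is a homomorphism. So $(f,g)\mapsto g$ is the required natural bijection.

**$Q\dashv R$.** A graded map $QV\to W$ has the form $(v,w)\mapsto fv+gw$, with $f$ and $g$ of degrees $0$ and $1$. It commutes with the $d_i$ for $i\ge2$ exactly when
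$$fd_i=d_if,\qquad gd_{i-1}=d_ig\qquad(i\ge2).\tag{3}$$
It commutes with $d_1$ exactly when $fd_1v+gv=d_1fv+d_1gw$ for all $v,w$, that is, when
$$d_1g=0,\qquad fd_1=d_1f-g.\tag{4}$$
Conditions (3) and (4) say precisely that $v\mapsto(fv,gv)$ takes values in $RW$ and is a homomorphism. This proves parts 1 and 2.

### 2.3. The three isomorphisms

The kernel of $d_1$ on $QV$ consists of the pairs $(0,w)$. On these, $d_1$ acts by zero and $d_i$ acts as $d_{i-1}$ for $i\ge2$. Hence $KQ\cong B$.

The definitions give $SB\cong\mathrm{Id}$. Its left adjoint $D\Gamma$ is therefore also isomorphic to $\mathrm{Id}$. This proves Theorem A. ∎

## 3. Proof of Theorem B

The statement presupposes the well-known fact that submodules of finitely generated modules are finitely generated. We recall the standard argument [SS].

It suffices to treat $M([n])$. Encode a morphism $[n]\to[m]$ by the sizes of the $n+1$ gaps in its image. Postcomposition can increase any gap by one, and it preserves the lexicographic order on parallel morphisms. So the leading terms of a submodule form an upward closed subset of $\mathbb N^{n+1}$. By counting dimensions in each degree, a strictly larger submodule gives a strictly larger subset. Dickson's lemma says that ascending chains of such subsets stabilize.

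### 3.1. Increasing tuples of rationals

Let $P(X)$ be the vector space with basis the increasing injections $X\to\mathbb Q$. It is contravariant in $X$. We write $c\mapsto c|_T$ for the linear restriction map $P(X)\to P(T)$, where $T\subseteq X$.

**Lemma 2.** *Let $X=[n]$ and $X_i=X\setminus\{i\}$. Suppose that elements $c_i\in P(X_i)$, for $1\le i\le n$, satisfy $c_i|_{X_i\cap X_j}=c_j|_{X_i\cap X_j}$ for all $i,j$. Then some $c\in P(X)$ has $c|_{X_i}=c_i$ for all $i$.*

*Proof.* For $b\in P(X)$, replacing each $c_j$ by $c_j-b|_{X_j}$ affects neither the hypothesis nor the conclusion. We use this to make $c_1,\dots,c_n$ zero in turn. Suppose that $c_j=0$ for all $j<i$.

Let $F\subset\mathbb Q$ be a finite set containing the images of all injections occurring in $c_i$. Choose a rational $\varepsilon>0$ smaller than every gap in $F$, and a rational $t$ larger than every element of $F$. Let $T$ be $X_i$, or $X_i\cap X_j$ with $j<i$. Extend each increasing injection $x:T\to F$ to an increasing injection $\sigma x:T\cup\{i\}\to\mathbb Q$ by
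$$(\sigma x)(i)=\begin{cases}x(i+1)-\varepsilon&\text{if }i<n,\\ t&\text{if }i=n.\end{cases}$$
Extend $\sigma$ linearly and put $b=\sigma c_i$. Then $b|_{X_i}=c_i$. For $j<i$ the rule does not involve $x(j)$, so
$$b|_{X_j}=\sigma(c_i|_{X_i\cap X_j})=\sigma(c_j|_{X_i\cap X_j})=0.$$
Subtracting the restrictions of $b$ therefore makes $c_1,\dots,c_i$ all zero. ∎

Let $L_n\subseteq P([n])$ consist of the elements that restrict to zero on every proper subset. Then $L_n\ne0$, since it contains the formal sum of tuples
$$\sum_{e\in\{0,1\}^n}(-1)^{e_1+\dots+e_n}\,(2+e_1,\ 4+e_2,\ \dots,\ 2n+e_n).$$
Choose linear projections $r_n:P([n])\to L_n$. We identify each ordered set of size $n$ with $[n]$.

**Lemma 3.** *For every $X$, the following map is bijective:*
$$\Phi_X:P(X)\longrightarrow\bigoplus_{T\subseteq X}L_{|T|},\qquad c\longmapsto\big(r_{|T|}(c|_T)\big)_{T}.$$

*Proof.* Induct on $n=|X|$. For $n=0$ both sides are $k$. Let a family $(\ell_T)_{T\subseteq X}$ be given. By induction there are unique $c_i\in P(X_i)$ with $\Phi_{X_i}(c_i)=(\ell_T)_{T\subseteq X_i}$. They agree on overlaps, because $\Phi_{X_i\cap X_j}$ is injective.

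By Lemma 2, the set of $c$ with $c|_{X_i}=c_i$ for all $i$ is nonempty, so it is a coset of $L_n$. Exactly one element of this coset has $r_n(c)=\ell_X$. ∎

### 3.2. Evaluating a module on $\mathbb Q$

Define $V(\mathbb Q)=\varinjlim V(F)$, the direct limit over the finite subsets $F\subset\mathbb Q$.

**Proposition 4.** *There is a linear isomorphism, natural in $V\in\mathsf{mod}$,*
$$V(\mathbb Q)\cong\bigoplus_{n\ge0}L_n\otimes(\nu V)_n.\tag{5}$$
*Consequently $\nu$ is exact, and $\nu V=0$ if and only if $V$ is torsion.*

*Proof.* For $V=M(X)$, the left side is $P(X)$. The $n$th summand on the right is the space of functions $\mathcal C([n],X)\to L_n$. Morphisms $[n]\to X$ correspond to $n$-element subsets of $X$, so Lemma 3 gives the isomorphism
$$c\longmapsto\big(\alpha\mapsto r_n(c\circ\alpha)\big)_n.$$
This formula is natural in $X$. By Yoneda's lemma and linearity, we obtain (5) naturally on finite direct sums of the $M(X)$. Both sides of (5) are right exact in $V$. Every $V\in\mathsf{mod}$ has a presentation by such sums, and homomorphisms lift to presentations. Taking cokernels therefore gives (5) naturally on $\mathsf{mod}$.

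Direct limits are exact, so $V\mapsto V(\mathbb Q)$ is exact. An element of $V(F)$ vanishes in $V(\mathbb Q)$ exactly when it is killed by an inclusion $F\subseteq F'$ of finite subsets of $\mathbb Q$. Every morphism out of $F$ is isomorphic to such an inclusion, because $\mathbb Q$ is dense and has no endpoints. Hence $V(\mathbb Q)=0$ if and only if $V$ is torsion.

Since every $L_n$ is nonzero, (5) transfers both properties to $\nu$. ∎

Exactness of $\nu$ says that each $M(X)$ is injective in $\mathsf{mod}$. So this input to the earlier proof is here a by-product.

### 3.3. The equivalence

The module $I(X)$ vanishes in degrees above $|X|$ and lies in $\mathsf{fd}$. By right exactness, $\nu$ maps $\mathsf{mod}$ into $\mathsf{fd}$.

**Adjunction.** Regard $v\in V(X)$ as a homomorphism $M(X)\to V$, and consider the natural map
$$\operatorname{Hom}(\nu V,W)\longrightarrow\operatorname{Hom}(V,\nu^{-1}W),\qquad\varphi\longmapsto\big(v\mapsto\varphi\circ\nu(v)\big).$$
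It is bijective for $V=M(X)$, by the definition of $\nu^{-1}$. Both sides turn cokernels in $V$ into kernels, so it is bijective for all $V\in\mathsf{mod}$. Write $\eta_V:V\to\nu^{-1}\nu V$ for the unit.

**Cofree modules.** Let $N$ be a finitely generated $k$-module. Evaluation at $\mathrm{id}_X$ gives the dual Yoneda isomorphism
$$\operatorname{Hom}(W,I(X)\otimes N)\cong\operatorname{Hom}_k(W(X),N).\tag{6}$$
Taking $W=I(Y)$ identifies $\eta_{M(X)\otimes N}$ at $Y$ with the evaluation map
$$k\mathcal C(X,Y)\otimes N\longrightarrow\operatorname{Hom}_k\big(k^{\mathcal C(X,Y)},N\big).$$
This is bijective because $\mathcal C(X,Y)$ is finite. Thus $\eta_{M(X)\otimes N}$ is an isomorphism, and $\nu^{-1}(I(X)\otimes N)\cong M(X)\otimes N$.

Call a finite direct sum of modules $I(X)\otimes N$ *cofree*. By (6), each $W\in\mathsf{fd}$ embeds in the cofree module $\bigoplus_nI([n])\otimes W_n$. Repeating this for the cokernel gives an exact sequence
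$$0\to W\to J^0\to J^1\tag{7}$$
with $J^0$ and $J^1$ cofree. Since $\nu^{-1}$ is left exact, $\nu^{-1}W$ embeds in $\nu^{-1}J^0$. So $\nu^{-1}W$ is finitely generated.

**The counit.** The counit $\nu\nu^{-1}\to\mathrm{Id}$ is invertible on cofree modules, by the triangle identity and the invertibility of $\eta_{M(X)\otimes N}$. By Proposition 4, $\nu\nu^{-1}$ is left exact. Sequence (7) then shows that the counit is invertible on every $W\in\mathsf{fd}$.

**The unit.** The triangle identity now shows that $\nu(\eta_V)$ is invertible for every $V\in\mathsf{mod}$. By Proposition 4, the kernel and cokernel of $\eta_V$ are torsion. So $\eta_V$ is invertible in $\mathsf{mod}/\mathsf{tor}$.

Finally, $\nu$ is exact and kills $\mathsf{tor}$, so it factors through $\mathsf{mod}/\mathsf{tor}$. The unit remains natural there, since every morphism of the quotient is a composite of morphisms from $\mathsf{mod}$ and inverses of such. The unit and counit exhibit $\nu^{-1}$ as a quasi-inverse. This proves Theorem B. ∎

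## 4. Noetherian coefficients

Let $k$ be a commutative Noetherian ring. Submodules of finitely generated OI-modules over $k$ are again finitely generated [SS, Theorem 1.1.3 and §7.1]. Let $\mathsf{fd}$ now consist of the modules $W$ with $\bigoplus_nW_n$ finitely generated over $k$. Put
$$I(X)(Y)=k^{\mathcal C(Y,X)},\qquad\nu V=I\otimes_{\mathcal C}V=\int^{X}I(X)\otimes_kV(X),\qquad(\nu^{-1}W)(X)=\operatorname{Hom}(I(X),W).$$
Then $\nu$ is right exact and sends $M(X)\otimes N$ to $I(X)\otimes N$. Over a field it therefore agrees on $\mathsf{mod}$ with the functor of §1.2.

**Theorem C.** *Over any commutative Noetherian ring, $\nu$ and $\nu^{-1}$ induce mutually inverse equivalences $\mathsf{mod}/\mathsf{tor}\simeq\mathsf{fd}$.*

*Proof.* Carry out §3.1 over $\mathbb Z$. The only step that used a field was the choice of $r_n$. The group $P([n])/L_n$ embeds in the free abelian group $\bigoplus_iP(X_i)$, so it is free, and a projection $r_n$ exists.

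Tensoring Lemma 3 with $k$ and arguing as in Proposition 4 gives
$$V(\mathbb Q)\cong\bigoplus_nL_n\otimes_{\mathbb Z}(\nu V)_n.$$
Each $L_n$ is a nonzero free abelian group. Hence $\nu$ is exact and kills precisely the torsion modules. Section 3.3 now applies word for word. ∎
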